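\documentclass[11pt,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent {\LARGE\bf
A Short Proof of the Group Classification\\ of Variable Coefficient Semilinear
Diffusion Equations\\ with a Power Source
\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{145mm}{\small
A short self-contained proof is given for the group classification of the equations
$f(x)u_t=(g(x)u_x)_x+h(x)u^m$, $m\ne0,1$, due to Vaneeva, Popovych and Sophocleous.
The equations are mapped to a single class in which the nonlinear term has a constant coefficient.
There the classifying equations are of first order, and the cases of symmetry extension
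are read off from a subspace of the space of affine functions of~$x$.
The same computation yields all admissible transformations, including those for the singular value $m=2$.
For this value the published list lacks two real families, which are added.
}\par\vspace{5mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Heat conduction and population growth in inhomogeneous media lead to reaction--diffusion equations
whose coefficients depend on the space variable.
To know which of them can be treated by Lie reduction, one needs their group classification,
that is, a list of the equations whose maximal Lie invariance algebra~$A^{\max}$
is larger than the generic one~\cite{Olver,Ovsiannikov}.

This paper deals with the class
\begin{equation}\label{initial}
f(x)u_t=(g(x)u_x)_x+h(x)u^m,\qquad fgh\ne0,\quad m\ne0,1.
\end{equation}
Its constant coefficient members are covered by Dorodnitsyn's classification~\cite{Dorodnitsyn}.
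The whole class was classified by Vaneeva, Popovych and Sophocleous~\cite{VPS}.
Their main theorem is the list of symmetry extensions up to all point transformations
(theorem~10 and table~4 in the arXiv version, whose numbering we use).
They also give the classification up to the generalized extended equivalence groups and,
for $m\ne2$, describe the admissible transformations (theorem~11 there).
These three results are obtained below as theorem~\ref{ThMain}, note~\ref{NoteEquivGroup} and theorem~\ref{ThImaged}.
No statement of~\cite{VPS} is assumed.
One correction is needed. For $m=2$ the list in~\cite{VPS} is incomplete over the real numbers,
and theorem~\ref{ThMain} contains two more families.

The only earlier proof known to us is the original one.
Its results are restated in~\cite{VPSpower}, and its method is developed for other classes in~\cite{OP}.
That proof removes the first derivative $u_x$ from the equation and follows the equivalence groups along a chain of classes.
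It then requires the integration of two third-order classifying systems, one for $m\ne2$ and one for $m=2$,
and of a further nonlinear system for the admissible transformations.
We keep the first derivative and make the coefficient of $u^m$ constant instead.
With a suitable choice of the arbitrary elements $b$ and~$K$, the classifying system for every~$m$ becomes
\[
\xi_t=-(b\xi)_x,\qquad \xi K_x+n\xi_xK=0,
\]
where $n\in\{2,4\}$ and the single unknown $\xi(t,x)$ is affine in~$x$.
It is solved by considering the linear span of the functions $\xi(t,\cdot)$.
No equivalence group has to be computed beforehand, and the admissible transformations need no second classification.

Several ingredients are borrowed.
The use of mappings between classes, the gauge $g=f$, the completion of the square for $m=2$ and,
in other variables, the transformations~\eqref{additional} come from~\cite{VPS}.
The closest precedent for our choice of class concerns the source $h(x)e^{mu}$.
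Vaneeva~\cite{Vaneeva} made its coefficient constant while keeping the first derivative.
Exponential analogues of lemma~\ref{LemTrans} and of theorems~\ref{ThReduced} and~\ref{ThAdm} are stated in~\cite{Vaneeva,VPSexp},
and an analogue of~$K$ appears in the study of reduction operators in~\cite{VPSexp}.
The first step of lemma~\ref{LemTrans} is a known property of evolution equations~\cite{KS}.
Separating cases by the dimension of a linear space is in the spirit of furcate splitting~\cite{NP},
and restricting point transformations through their action on Lie symmetries is Hydon's idea~\cite{Hydon}, see also~\cite{BCP}.

Sections~\ref{SecClass}--\ref{SecMain} contain the whole proof of the main theorem.
The reduced class and its transformations are found in section~\ref{SecClass}, its Lie symmetries in section~\ref{SecLie},
and the result is carried back to class~\eqref{initial} in section~\ref{SecMain}.
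Section~\ref{SecAdm} treats admissible transformations and shows that the two added families cannot be omitted.

\section{Choice of the class and its point transformations}\label{SecClass}

All functions are real and smooth, and all considerations are local.
If $m$ is not an integer, dependent variables are positive.
A prime denotes the derivative of a function of the space variable. We put
\[
\mu=\frac2{m-1},\qquad (j,n)=(1,2)\ \ \mbox{if}\ \ m\ne2,\qquad (j,n)=(0,4)\ \ \mbox{if}\ \ m=2,
\]
so that $\mu m=\mu+2=n+j\mu$. The constant $\delta$ equals $\pm1$, and $\delta=1$ if $m$ is an even integer.

In the variables $\sign(fg)\,t$ and $\int\!\sqrt{|f/g|}\,dx$, equation~\eqref{initial} keeps its form and has $g=f$.
It can then be written as
\begin{equation}\label{BFH}
u_t=u_{xx}+B(x)u_x+F(x)u+H(x)u^m,\qquad H\ne0,
\end{equation}
with $B=f'/f$, $F=0$ and $H=h/f$. (Nonzero values of~$F$ are needed only in section~\ref{SecAdm}.)
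Choose $\delta$ and $y(x)$, and then define $b(x)$ and $c(x)$, by
\begin{equation}\label{ybc}
\delta y^{m-1}=H,\qquad b=B-2\frac{y'}y,\qquad y''+by'+(\mu b'+c)y=Fy.
\end{equation}
The function $z=yu$ satisfies $z_t=z_{xx}+bz_x+\mu b'z+\delta z^m+cz$. We set
\begin{equation}\label{K}
\begin{array}{lll}
w=yu,& K=c & \mbox{if}\ \ m\ne2,\\[1ex]
w=yu+\frac12c,\quad& K=-\frac12(c''+bc'+2b'c)-\frac14c^2\quad & \mbox{if}\ \ m=2,
\end{array}
\end{equation}
and arrive in both cases at the \emph{reduced class}
\begin{equation}\label{reduced}
w_t=w_{xx}+b(x)w_x+\mu b'(x)w+\delta w^m+K(x)w^j.
\end{equation}
Every equation~\eqref{reduced} has a preimage in class~\eqref{initial}.
Take any $c$ satisfying~\eqref{K} and any positive solution~$y$ of the linear equation below, and put
\begin{equation}\label{preimage}
f=g=y^2e^{\int b\,dx},\qquad h=\delta y^{m-1}f,\qquad\mbox{where}\quad y''+by'+(\mu b'+c)y=0.
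\end{equation}

The term $\mu b'w$ is separated in~\eqref{reduced} in order to make the transformation rule for~$K$ homogeneous.

\begin{lemma}\label{LemTrans}
A point transformation maps equation~\eqref{reduced} to the equation of the same form with the arbitrary elements
$(\tilde m,\tilde\delta,\tilde b,\tilde K)$ if and only if $\tilde m=m$, $\tilde\delta=\delta$, the transformation is
\begin{equation}\label{trans}
\tilde t=T(t),\qquad \tilde x=X=a(t)x+\sigma(t),\qquad w=\varepsilon|a|^\mu\tilde w,\qquad T_t=a^2\ne0,
\end{equation}
where $\varepsilon=\pm1$ if $m$ is an odd integer and $\varepsilon=1$ otherwise, and
\begin{equation}\label{rules}
X_t=a\,b(x)-a^2\,\tilde b(X),\qquad K(x)=a^n\tilde K(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde t=T$, $\tilde x=X$ and $\tilde w=W$ be functions of $(t,x,w)$.
Differentiating the relation $\tilde w(T,X)=W$ gives
\begin{gather*}
dW-\tilde w_{\tilde t}\,dT-\tilde w_{\tilde x}\,dX=\omega\,(dw-w_t\,dt-w_x\,dx),\\
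\tilde w_{\tilde t\tilde t}(D_xT)^2+2\tilde w_{\tilde t\tilde x}D_xT\,D_xX+\tilde w_{\tilde x\tilde x}(D_xX)^2
=\omega w_{xx}+\Delta W-\tilde w_{\tilde t}\Delta T-\tilde w_{\tilde x}\Delta X.
\end{gather*}
Here $D_x=\p_x+w_x\p_w$, $\Delta=\p_x^2+2w_x\p_x\p_w+w_x^2\p_w^2$, and
$\omega=W_w-\tilde w_{\tilde t}T_w-\tilde w_{\tilde x}X_w$ is nonzero because $dT$, $dX$ and $dW$ are independent.
On the two equations, $w_{xx}$ and $\tilde w_{\tilde x\tilde x}$ are functions of the first-order jet,
while $\tilde w_{\tilde t\tilde t}$ is free. Hence $D_xT=0$, that is, $T=T(t)$.
Now $\tilde w_{\tilde x}=D_xW/D_xX$ and $\omega$ depend only on $(t,x,w,w_x)$. Modulo functions of these variables,
\[
\omega w_{xx}/T_t\equiv\omega w_t/T_t\equiv\tilde w_{\tilde t}\equiv\tilde w_{\tilde x\tilde x}\equiv\omega w_{xx}/(D_xX)^2.
\]
Thus $(X_x+X_ww_x)^2=T_t$, so that $X=a(t)x+\sigma(t)$ and $T_t=a^2$.

Write $w=U(t,x,\tilde w)$, substitute this into~\eqref{reduced} and eliminate~$\tilde w_{\tilde t}$.
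The coefficient of $\tilde w_{\tilde x}^2$ gives $U_{\tilde w\tilde w}=0$, so $w=A(t,x)\tilde w+C(t,x)$.
With $L=\p_t-\p_x^2-b\p_x-\mu b'$, the other terms give
\begin{gather}
X_t=ab-a^2\tilde b+2aA_x/A,\label{det1}\\
a^2A\bigl(\tilde\mu\tilde b'\tilde w+\tilde\delta\tilde w^{\tilde m}+\tilde K\tilde w^{\tilde\jmath}\bigr)+(LA)\tilde w+LC
=\delta(A\tilde w+C)^m+K(A\tilde w+C)^j.\label{det2}
\end{gather}
The second derivative of~\eqref{det2} with respect to~$\tilde w$ is
\[
\tilde\delta\tilde m(\tilde m-1)a^2A\,\tilde w^{\tilde m-2}=\delta m(m-1)A^2(A\tilde w+C)^{m-2}.
\]
Comparing logarithmic derivatives in~$\tilde w$, we get $\tilde m=m$ and $(m-2)C=0$, and then $\delta A^{m-1}=\tilde\delta a^2$.
By the sign conventions, $\tilde\delta=\delta$ and $A=\varepsilon|a|^\mu$.
So $A_x=0$, and \eqref{det1} is the first equation of~\eqref{rules}.
Its $x$-derivative is $a_t/a=b'-a^2\tilde b'$, whence $LA=-\mu a^2A\tilde b'$, and these two terms cancel in~\eqref{det2}.
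If $m=2$, the coefficient of~$\tilde w$ in~\eqref{det2} now gives $2AC=0$.
Therefore $C=0$ for every~$m$, and \eqref{det2} reduces to $K=a^n\tilde K$.
All terms have been matched, so the conditions are also sufficient.
\end{proof}

\section{Lie symmetries}\label{SecLie}

The flow of a Lie symmetry operator of~\eqref{reduced} has the form~\eqref{trans}. Hence the operator is
\begin{equation}\label{Q}
Q=\tau(t)\p_t+\xi(t,x)\p_x-\mu\xi_xw\p_w,\qquad \xi_{xx}=0,\quad \tau_t=2\xi_x,
\end{equation}
and is determined by~$\xi$ up to adding a multiple of~$\p_t$.
The coefficients of $\p_{w_t}$, $\p_{w_x}$ and $\p_{w_{xx}}$ in its prolongation~$Q_{(2)}$ are
$-(\mu+2)\xi_xw_t-\xi_tw_x-\mu\xi_{tx}w$, $-(\mu+1)\xi_xw_x$ and $-(\mu+2)\xi_xw_{xx}$.
If $E$ denotes the left-hand side of~\eqref{reduced} minus the right-hand side, then
\[
Q_{(2)}E+(\mu+2)\xi_xE=-Rw_x-\mu R_xw-(\xi K'+n\xi_xK)w^j,\qquad R=\xi_t+(b\xi)_x.
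\]
So $Q$ is a symmetry exactly when $\xi$ satisfies the \emph{classifying equations}
\begin{equation}\label{classifying}
\xi_t=-(b\xi)_x,\qquad \xi K'+n\xi_xK=0.
\end{equation}

\begin{theorem}\label{ThReduced}
Equation~\eqref{reduced} has $A^{\max}\ne\langle\p_t\rangle$ if and only if it is of one of the types in table~\ref{TabReduced}.
A basis of $A^{\max}$ then consists of~$\p_t$ and one operator~\eqref{Q} for each listed~$\xi$.
\end{theorem}

\begin{center}\small\renewcommand{\arraystretch}{1.5}
\refstepcounter{table}\label{TabReduced}
\textbf{Table~\thetable.} Lie symmetry extensions in the reduced class.
\\[1.5ex]
\begin{tabular}{|c|c|c|c|l|}
\hline
Type&$b(x)$&$K(x)$&Condition&\hfil$\xi$\\
\hline
I&$\beta x+\gamma$&$\kappa$&$\kappa\ne0$&$e^{-\beta t}$\\
\hline
II&$\beta\bar x+\ell\bar x^{-1}$&$\kappa\bar x^{-n}$&$(\ell,\kappa)\ne(0,0)$&$e^{-2\beta t}\bar x$\\
\hline
III&$\beta x+\gamma$&$0$&$\beta\ne0$&$e^{-\beta t}$,\ \ $e^{-2\beta t}(x+\gamma/\beta)$\\
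&&&$\beta=0$&$1$,\ \ $x-\gamma t$\\
\hline
\end{tabular}
\\[1.5ex]
Here $\bar x=x+\nu$, and $\beta$, $\gamma$, $\kappa$, $\ell$, $\nu$ are constants.
\end{center}

\begin{proof}
Let $V$ be the span of the functions $\xi(t,\cdot)$, taken over all symmetries and all values of~$t$.
It is a subspace of $\langle1,x\rangle$ and so contains the functions $\xi_t(t,\cdot)$ as well. By~\eqref{classifying},
\[
(b\phi)'\in V\quad\mbox{and}\quad \phi K'+n\phi'K=0\qquad\mbox{for all}\quad\phi\in V.
\]
If $V=0$, then $A^{\max}=\langle\p_t\rangle$. Three possibilities remain.

If $V=\langle1,x\rangle$, then $K'=0$ and $xK'+nK=0$, so $K=0$.
Both $b$ and $xb$ are polynomials of degree at most two, so $b$ is affine. This is type~III.

If $V=\langle1\rangle$, then $b'$ and $K$ are constant. This is type~I.

If $V=\langle\bar x\rangle$, then $(\bar xb)'=2\beta\bar x$ for some constant~$\beta$, and $\bar xK'+nK=0$. This is type~II.

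Conversely, for type~III the system~\eqref{classifying} consists of two linear first-order ODEs for the two coefficients of~$\xi$,
and the table gives a fundamental system of solutions. Hence $\dim V=2$ exactly for type~III,
which accounts for the conditions imposed in types~I and~II.
For these two types the listed~$\xi$ solves~\eqref{classifying}, so $\dim V=1$.
Then \eqref{classifying} is one linear first-order ODE, and all its solutions are multiples of this~$\xi$.
\end{proof}

\section{Additional equivalence transformations and classification\\ of the initial class}\label{SecMain}

Constant values of $a$ and~$\sigma$ are allowed in lemma~\ref{LemTrans} for every equation.
In particular, a shift of~$x$ removes~$\nu$, and it removes~$\gamma$ if $\beta\ne0$.
We also use two time-dependent solutions of~\eqref{rules}, which act on the pair $(b,K)$ as follows:
\begin{equation}\label{additional}
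\begin{array}{ll}
X=x+\gamma t\colon\quad&(\gamma,\ \kappa)\mapsto(0,\ \kappa),\\[1ex]
X=e^{\beta t}x\colon&(\beta x+\ell x^{-1},\ \kappa x^{-n})\mapsto(\ell x^{-1},\ \kappa x^{-n}).
\end{array}
\end{equation}
The second one is valid for $\ell=\kappa=0$ too. Thus the three types reduce to
\begin{equation}\label{normal}
{\rm I}\colon\ (b,K)=(\beta x,\ \kappa),\qquad
{\rm II}\colon\ (b,K)=(\ell x^{-1},\ \kappa x^{-n}),\ \ x>0,\qquad
{\rm III}\colon\ b=K=0.
\end{equation}
In type~I a scaling replaces $(\beta,\kappa)$ by $(a^{-2}\beta,a^{-n}\kappa)$.
Taking preimages of these forms gives the main theorem.

\begin{theorem}\label{ThMain}
Every equation from class~\eqref{initial} with $A^{\max}\ne\langle\p_t\rangle$ is mapped by a point transformation
to an equation from table~\ref{TabMain}.
For each equation in the table, $\p_t$ and the listed operators form a basis of~$A^{\max}$.
\end{theorem}

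\begin{center}\footnotesize\renewcommand{\arraystretch}{1.7}
\refstepcounter{table}\label{TabMain}
\textbf{Table~\thetable.} Lie symmetry extensions in class~\eqref{initial} up to point transformations.
\\[1.5ex]
\begin{tabular}{|c|c|c|c|l|}
\hline
N&$f(x)=g(x)$&$h(x)$&$y(x)$&\hfil Operators besides $\p_t$\\
\hline
1&$1$&$\delta e^x$&$e^{\mu x/2}$&$(1-m)\p_x+u\p_u$\\
\hline
2&$e^x$&$\delta e^{(m+1)x/2}$&$e^{x/2}$&$2\p_x-u\p_u$\\
\hline
3&$1$&$\delta$&$1$&$\p_x$,\ \ $S-\mu u\p_u$\\
\hline
4&$x^\lambda$&$\delta x^{\lambda+(m-1)r}$&$x^r$&$S-(\mu+r)u\p_u$\\
\hline
5&$x\cos^2\theta$&$\delta x^{1+(m-1)r}|\cos\theta|^{m+1}$&$x^r|\cos\theta|$&$S-(\mu+r-\rho\tan\theta)u\p_u$\\
\hline
6&$e^{\beta x^2/2}y^2$&$\delta e^{\beta x^2/2}y^{m+1}$&$|Y|$&$e^{-\beta t}\bigl(\p_x-y^{-1}y'u\p_u\bigr)$\\
\hline\hline
7&$e^{\beta x^2/2}y^2$&$e^{\beta x^2/2}y^3$&see below&$e^{-\beta t}\bigl(\p_x-y^{-1}(y'u+\frac12c')\p_u\bigr)$\\
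\hline
8&$x^\ell y^2$&$x^\ell y^3$&see below&$S-y^{-1}\bigl((xy'+2y)u+\frac12xc'+c\bigr)\p_u$\\
\hline
\end{tabular}
\\[2ex]
\parbox{150mm}{Here $S=2t\p_t+x\p_x$, $\theta=\rho\ln x$, $\rho\ne0$.

In case~4 the values $\lambda=2r$ with $r\in\{0,1\}$ are excluded, and for $m=2$ also those with $r\in\{-3,4\}$.

In case~6, $Y''+\beta xY'+(\mu\beta+c_0)Y=0$, $Y(0)=0$, $Y'(0)=1$, where $\beta c_0\ne0$, and $c_0\ne-4\beta$ if $m=2$.

Cases 7 and 8 occur only for $m=2$. In them $c$ is a solution of~\eqref{K} and $y$ is a positive solution of~\eqref{preimage}, with
$(b,K)=(\beta x,\kappa)$, $\kappa>\beta^2$, in case~7 and $(b,K)=(\ell x^{-1},\kappa x^{-4})$, $\kappa>(2\ell-3)^2$, in case~8.}
\end{center}

\begin{proof}
We need one preimage~\eqref{preimage} for each of the forms~\eqref{normal}.
Its algebra is then given by theorem~\ref{ThReduced}, since by~\eqref{K} the operator~\eqref{Q} is
\[
\tau\p_t+\xi\p_x-\Bigl(\mu\xi_x+\xi\frac{y'}y\Bigr)u\p_u-(1-j)\frac{\xi c'+2\xi_xc}{2y}\,\p_u.
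\]
For type~III take $c=0$ and $y=1$, which is case~3.
For types~I and~II we try $c=c_0$ and $c=c_0x^{-2}$, respectively, with a constant~$c_0$.
If $m\ne2$, then $c_0=\kappa$. If $m=2$, then \eqref{K} becomes
\begin{equation}\label{quadratic}
{\rm I}\colon\ \kappa=\beta^2-\bigl(\tfrac12c_0+\beta\bigr)^2,\qquad
{\rm II}\colon\ \kappa=(2\ell-3)^2-\bigl(\tfrac12c_0-2\ell+3\bigr)^2.
\end{equation}
There is no real root~$c_0$ exactly when $\kappa>\beta^2$ or $\kappa>(2\ell-3)^2$, respectively.
For these values we take any solution~$c$ of~\eqref{K} and get cases~7 and~8.
For all other values it remains to solve the linear equation for~$y$.

Type~I with $\beta=0$ has $c_0\ne0$. By a scaling and the first transformation in~\eqref{additional}
we may assume that $(b,c)=(-\mu,\frac14\mu^2)$ if $c_0>0$ and $(b,c)=(0,-\frac14)$ if $c_0<0$.
This gives cases~1 and~2.

Type~I with $\beta\ne0$ gives case~6, where the restrictions on~$c_0$ say that $\kappa\ne0$.

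For type~II, $y$ satisfies an Euler equation with the indicial equation $s(s-1+\ell)+c_0-\mu\ell=0$.
A real root~$r$ gives case~4 with $\lambda=\ell+2r$.
Nonreal roots $r\pm i\rho$ have $\ell+2r=1$ and give case~5.
All pairs $(\lambda,r)$ and $(r,\rho)$ with $\rho\ne0$ arise from some $(\ell,c_0)$, and only those with $\ell=\kappa=0$ must be excluded.
This means $\ell=0$ and either $c_0=0$, with the roots $0$ and~$1$, or $m=2$ and $c_0=-12$, with the roots $-3$ and~$4$.

The zeros of~$y$ in cases~5 and~6 cause no loss. They are isolated, and a symmetry of~\eqref{normal}
with $\xi\ne0$ moves the point under consideration away from them.
\end{proof}

\begin{note}\label{NoteComparison}
Cases 1--6, with their restrictions, are the six extensions in table~4 of~\cite{VPS}, in the same order.
The parameters denoted there by $\gamma$, $l$, $\beta$ and~$a_3$ equal, in our notation,
$\lambda+(m-1)r$, $1+(m-1)r$, $-\beta/2$ and $1-2\mu-2c_0/\beta$.
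The function~$Y$ is a constant multiple of $x^{-1/2}e^{-\beta x^2/4}M_{a_3/4,\,1/4}(-\beta x^2/2)$, where $M$ is the Whittaker function.
For even~$m$ the sign~$\delta$ retained in~\cite{VPS} is removed by $u\mapsto-u$.
The images of cases~7 and~8 are present in table~2 of~\cite{VPS}.
They are lost in subsection~5.2 there, when the radicands in the formulas for $a_1$, $a_2$ and $a_3$ are negative.
\end{note}

\begin{note}\label{NoteEquivGroup}
The classification up to the equivalence groups is obtained by not using~\eqref{additional}.
Call a transformation \emph{stationary} if $\tilde x$ does not depend on~$t$.
By section~\ref{SecClass}, a stationary transformation between equations~\eqref{initial} has the form
$\tilde t=\delta_1t+\delta_2$, $\tilde x=\varphi(x)$, $u=u_1(x)\tilde u+u_0(x)$, where $u_0=0$ unless $m=2$.
Such a substitution keeps an equation in class~\eqref{initial} exactly when it creates
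neither a free term nor a term proportional to~$\tilde u$, that is, when
\[
(gu_0')'+hu_0^2=0,\qquad (gu_1')'+2hu_0u_1=0.
\]
In terms of $\psi=1/u_1$ and $\chi=-u_0/u_1$, these are the conditions that specify
the generalized extended equivalence groups in theorems~2 and~3 of~\cite{VPS}.
Hence two equations are equivalent under these groups if and only if their images are related by~\eqref{trans} with constant $a$ and~$\sigma$.
The classification list is therefore table~\ref{TabReduced} taken modulo such transformations,
with any one preimage~\eqref{preimage} for each entry.
In the numbering of tables~1--3 of~\cite{VPS}, types I, II, III are cases 1, 3, 2 if $\beta=0$ and cases 5, 4, 6 if $\beta\ne0$.
\end{note}

\section{Classification of admissible transformations}\label{SecAdm}

An \emph{admissible transformation} of a class is a point transformation together with two equations of the class that it connects.
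In classes~\eqref{initial} and~\eqref{BFH} these are the admissible transformations of the reduced class,
composed with the changes of variables from section~\ref{SecClass}.

\subsection{The reduced class}

\begin{theorem}\label{ThAdm}
If equation~\eqref{reduced} is not of type I, II or III, all its admissible transformations are stationary.
Each type is preserved by admissible transformations, and within a type the conditions~\eqref{rules} are equivalent to
\[
\begin{array}{llll}
{\rm I,\ III}\colon\quad& a_t=\beta a-\tilde\beta a^3,\quad& \sigma_t=\gamma a-a^2(\tilde\beta\sigma+\tilde\gamma),\quad& \kappa=a^n\tilde\kappa,\\[1ex]
{\rm II}\colon& a_t=\beta a-\tilde\beta a^3,& \sigma=a\nu-\tilde\nu,& (\tilde\ell,\tilde\kappa)=(\ell,\kappa),
\end{array}
\]
where $\kappa=\tilde\kappa=0$ for type III.
\end{theorem}

\begin{proof}
The preimage of $\p_{\tilde t}$ is a symmetry~$Q$ of the source equation with $QT=1$ and $QX=0$, so it has $\xi=-X_t/a^3$.
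If $A^{\max}=\langle\p_t\rangle$, this forces $X_t=0$.

By~\eqref{rules} we have $b''=a^3\tilde b''(X)$ and $K=a^n\tilde K(X)$.
Thus the conditions $b''=K'=0$ and $b''=K=0$ are preserved. So is $\dim A^{\max}$, and hence so is each type.
For type~II the same two relations read
$\ell\bar x^{-3}=\tilde\ell(x+\nu_1)^{-3}$ and $\kappa\bar x^{-n}=\tilde\kappa(x+\nu_1)^{-n}$ with $\nu_1=(\sigma+\tilde\nu)/a$.
Since $(\ell,\kappa)\ne(0,0)$, they mean that $\nu_1=\nu$ and $(\tilde\ell,\tilde\kappa)=(\ell,\kappa)$.
For every type the first equation of~\eqref{rules} is now affine in~$x$, and its coefficients give the stated ODEs.
\end{proof}

These ODEs are linear in $a^{-2}$ and~$\sigma$, respectively. For type~I the function~$a$ is constant, and therefore
\begin{equation}\label{typeI}
\beta=a^2\tilde\beta,\qquad \kappa=a^n\tilde\kappa,\qquad \sigma_t=-\beta\sigma+a\gamma-a^2\tilde\gamma.
\end{equation}
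Together with~\eqref{normal}, this determines all equivalences between the entries of table~\ref{TabMain}.

\begin{corollary}\label{CorInvariants}
Two equations with symmetry extensions are point-equivalent if and only if they have the same $m$, $\delta$ and type
and, in addition, the same $\sign\kappa$ and $\beta|\kappa|^{-2/n}$ for type~I, or the same $(\ell,\kappa)$ for type~II.
In particular, by~\eqref{quadratic}, no equation from cases 7 and 8 of table~\ref{TabMain} is equivalent to one from cases 1--6.
\end{corollary}

\begin{note}
Case~7 is represented even by equations with algebraic coefficients. Let $P=x^3+x$, $x>0$.
The change of variables $\tilde x=\int P^{-1/2}dx$, $w=P^{1/2}u-\frac32x$ maps
\[
P^{1/2}u_t=(P^{3/2}u_x)_x+Pu^2\qquad\mbox{to}\qquad w_t=w_{\tilde x\tilde x}+w^2+\tfrac34.
\]
Indeed, \eqref{ybc} and~\eqref{K}, with derivatives taken in~$\tilde x$, give $y=P^{1/2}$, $b=0$, $c=-3x$ and $K=\frac34$.
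This equation has the additional symmetry~$\p_{\tilde x}$,
but no real point transformation maps it to any of the extensions in table~4 of~\cite{VPS}.
\end{note}

\subsection{The imaged class}

Theorem~11 of~\cite{VPS} concerns the \emph{imaged class}, which is class~\eqref{BFH} with $B=0$, for $m\ne2$.
It is theorem~\ref{ThAdm} written in other variables, since now \eqref{ybc} and~\eqref{K} give
\begin{equation}\label{dictionary}
b=-\mu\frac{H'}H,\qquad K=F+\frac14b^2+\Bigl(\frac12-\mu\Bigr)b'.
\end{equation}
Recall that the components of a \emph{generalized} equivalence transformation for $(t,x,u)$
may depend on the arbitrary elements, whereas those of a \emph{usual} one may not.
A class is \emph{normalized} if its admissible transformations are induced by equivalence transformations,
and \emph{semi-normalized} if this holds up to composition with point symmetries.

\begin{theorem}\label{ThImaged}
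In the class $u_t=u_{xx}+F(x)u+H(x)u^m$, $m\ne0,1,2$, the exponent~$m$ is preserved by all admissible transformations.
The usual equivalence group~$G^\sim$ of this class is
\[
\tilde t=\delta_1^2t+\delta_2,\quad \tilde x=\delta_1x+\delta_3,\quad \tilde u=\delta_4u,\quad
\tilde F=\delta_1^{-2}F,\quad \tilde H=\delta_1^{-2}\delta_4^{1-m}H,\qquad \delta_1\delta_4\ne0.
\]
An equation has admissible transformations not induced by~$G^\sim$ if and only if
\[
H=H_0|x+\nu|^ke^{px^2+qx},\qquad F=-\mu^2p^2x^2-\mu^2pqx+s_0+\frac{s_{-2}}{(x+\nu)^2},
\]
where the constants and $K_0=s_0+\frac14\mu^2q^2+\mu^2p(k+2)-\mu p$ satisfy one of the conditions
\[
\begin{array}{ll}
\mathcal E_1\colon\ K_0\ne0,\ \ k=s_{-2}=p=0;&
\mathcal E_2\colon\ K_0\ne0,\ \ k=s_{-2}=0,\ \ p\ne0;\\[1ex]
\mathcal E_3\colon\ K_0=0,\ \ (k,s_{-2})\ne(0,0),\ \ q=2p\nu;\qquad&
\mathcal E_4\colon\ K_0=k=s_{-2}=0.
\end{array}
\]
Each subclass~$\mathcal E_i$ is closed under admissible transformations and normalized in the generalized sense.
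Thus $G^\sim$ and the generalized equivalence groups of the~$\mathcal E_i$ generate all admissible transformations.
The subclass~$\mathcal E_2$ is also semi-normalized with respect to its usual equivalence group, which is the restriction of~$G^\sim$.
\end{theorem}

\begin{proof}
By lemma~\ref{LemTrans}, $\tilde m=m$ and $\tilde u=\psi u$ with $\psi=\varepsilon|a|^{-\mu}y(x)/\tilde y(X)$.
Since $2\psi_x/\psi=a\tilde b(X)-b=-X_t/a$, the stationary transformations are exactly those listed for~$G^\sim$,
and they apply to every equation.
A usual equivalence transformation also acts on equations without symmetry extension, such as the one with $H=1$ and $F=x$.
It is therefore stationary by theorem~\ref{ThAdm}.

In table~\ref{TabReduced} we can write $b=-\mu(2px+q+k/\bar x)$, with $k=0$ for types~I and~III and $q=2p\nu$ for type~II.
This gives the form of~$H$.
By~\eqref{dictionary}, $K$ is then a linear combination of $1$ and~$\bar x^{-2}$ exactly when $F$ has the stated form, and
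\[
K=K_0+\bigl(s_{-2}+\tfrac14\mu k(\mu k+2-4\mu)\bigr)\bar x^{-2}.
\]
So $\mathcal E_1$, $\mathcal E_2$, $\mathcal E_3$ and~$\mathcal E_4$ are type~I with $\beta=0$, type~I with $\beta\ne0$, type~II and type~III.
By theorem~\ref{ThAdm} and~\eqref{typeI} they are closed under admissible transformations.
Each of their equations has nonstationary ones, because $\tilde\gamma$ (type~I) or $\tilde\beta$ (types~II and~III) can be chosen freely.

As arbitrary elements of~$\mathcal E_i$ take $H_0$ and the constants of table~\ref{TabReduced}.
Fix $\varepsilon$, constants $d_1$, $d_2$ and $d_3\ne0$, and the values at some~$t_0$ of $T$, $a$ and, except for type~II, $\sigma$.
Put $\tilde H_0=d_3^{1-m}H_0$ and
\[
\begin{array}{ll}
{\rm I}\colon&(\tilde\beta,\tilde\gamma,\tilde\kappa)=\bigl(a(t_0)^{-2}\beta,\ \gamma+d_2,\ a(t_0)^{-2}\kappa\bigr),\\[.5ex]
{\rm II}\colon&(\tilde\beta,\tilde\nu,\tilde\ell,\tilde\kappa)=(\beta+d_1,\ \nu+d_2,\ \ell,\ \kappa),\\[.5ex]
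{\rm III}\colon&(\tilde\beta,\tilde\gamma)=(\beta+d_1,\ \gamma+d_2).
\end{array}
\]
The equations of theorem~\ref{ThAdm} and $T_t=a^2$ then determine $T$, $a$ and~$\sigma$
as smooth functions of~$t$ and the arbitrary elements.
This defines a generalized equivalence transformation of~$\mathcal E_i$,
and by theorem~\ref{ThAdm} every admissible transformation of~$\mathcal E_i$ is induced by one of them.

In~$\mathcal E_2$ we have $\beta\ne0$, so the equation for~$\sigma$ in~\eqref{typeI} has a constant solution.
Any two equivalent equations from~$\mathcal E_2$ are thus also related by an element of~$G^\sim$, which is semi-normalization.
Finally, a usual equivalence transformation of~$\mathcal E_2$ must satisfy $\sigma_{tt}=-\beta\sigma_t$
for all $\beta\ne0$ simultaneously, so it is stationary.
\end{proof}

\section{Conclusion}

When the coefficient of the power nonlinearity is constant, a point transformation between equations of the class
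is determined, up to a shift of time and a sign, by a family of affine maps of the $x$-axis.
The group classification of class~\eqref{initial} then reduces to the three possibilities
$V=\langle1\rangle$, $V=\langle x+\nu\rangle$ and $V=\langle1,x\rangle$,
and the same three cases govern the admissible transformations.
The value $m=2$ affects this argument only through the weight~$n$ of~$K$.
It becomes special on returning to class~\eqref{initial}, where the quadratic equations~\eqref{quadratic} may have no real roots.

\begin{thebibliography}{99}\itemsep=-0.3ex
\footnotesize

\bibitem{BCP}
A. Bihlo, E. Dos Santos Cardoso-Bihlo, R.O. Popovych,
Algebraic method for finding equivalence groups, arXiv:1503.06487.

\bibitem{Dorodnitsyn}
V.A. Dorodnitsyn, On invariant solutions of the equation of nonlinear heat conduction with a source,
Zh. Vychisl. Mat. Mat. Fiz. {\bf 22} (1982), 1393--1400 (in Russian).

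\bibitem{Hydon}
P.E. Hydon, How to construct the discrete symmetries of partial differential equations,
European J. Appl. Math. {\bf 11} (2000), 515--527.

\bibitem{KS}
J.G. Kingston, C. Sophocleous, On form-preserving point transformations of partial differential equations,
J.~Phys.~A: Math. Gen. {\bf 31} (1998), 1597--1619.

\bibitem{NP}
A.G. Nikitin, R.O. Popovych, Group classification of nonlinear Schr\"odinger equations,
Ukrainian Math. J. {\bf 53} (2001), 1255--1265.

\bibitem{Olver}
P.J. Olver, Applications of Lie groups to differential equations, Springer-Verlag, New York, 1986.

\bibitem{OP}
S. Opanasenko, R.O. Popovych, Mapping method of group classification, arXiv:2109.11490.

\bibitem{Ovsiannikov}
L.V. Ovsiannikov, Group analysis of differential equations, Academic Press, New York, 1982.

\bibitem{Vaneeva}
O.O. Vaneeva, Group classification via mapping between classes: an example of semilinear
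reaction--diffusion equations with exponential nonlinearity, arXiv:0811.2587.

\bibitem{VPS}
O.O. Vaneeva, R.O. Popovych, C. Sophocleous,
Enhanced group analysis and exact solutions of variable coefficient semilinear diffusion equations with a power source,
Acta Appl. Math. {\bf 106} (2009), 1--46; arXiv:0708.3457.

\bibitem{VPSpower}
O.O. Vaneeva, R.O. Popovych, C. Sophocleous,
Reduction operators of variable coefficient semilinear diffusion equations with a power source, arXiv:0904.3424.

\bibitem{VPSexp}
O.O. Vaneeva, R.O. Popovych, C. Sophocleous,
Reduction operators of variable coefficient semilinear diffusion equations with an exponential source, arXiv:1010.2046.

\end{thebibliography}
\end{document}
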